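# A short proof of L³ blow-up for the Navier–Stokes equations in a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barker and Seregin proved that if a Navier–Stokes flow in a half-space with no-slip boundary condition blows up at time $T$, then its $L^3$ norm tends to infinity as $t\uparrow T$. We give a short proof. It uses no pressure estimate, no local energy inequality, no weak solutions and no $\varepsilon$-regularity theorem. It quotes no backward uniqueness or unique continuation theorem: the one statement of that kind which we need is proved here in about a page.

## 1. Introduction

Let $\Omega=\mathbb R^3_+=\{x_3>0\}$, and let $v_0\in C_c^\infty(\Omega)$ be divergence free. Let $v$ be the strong solution of
$$
\partial_tv+v\cdot\nabla v-\Delta v+\nabla q=0,\qquad \operatorname{div}v=0,\qquad v|_{\partial\Omega}=0 \tag{1}
$$
with $v(0)=v_0$. We say that $v$ *blows up at* $T<\infty$ if it exists on $[0,T)$ and $\|v(t)\|_\infty$ is unbounded as $t\uparrow T$.

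**Theorem** (Barker–Seregin [BS1]). *If $v$ blows up at $T$, then*
$$\lim_{t\uparrow T}\|v(t)\|_{L^3(\Omega)}=\infty .$$

### Previous results

Leray [Le] and Giga [Gi] proved that the $L^p$ norms with $p>3$ blow up. For $p=3$, the statement with $\limsup$ is due to Escauriaza, Seregin and Šverák [ESS] in $\mathbb R^3$ and to Seregin [Se1] in $\mathbb R^3_+$. The full limit was obtained by Seregin [Se2] in $\mathbb R^3$ and by Barker and Seregin [BS1] in $\mathbb R^3_+$.

I know of three later treatments with a boundary.

- Barker and Seregin [BS2] used Calderón's splitting [Ca] to extend the theorem to the Lorentz spaces $L^{3,q}$, $3\le q<\infty$.
- Maekawa, Miura and Prange [MMP] reproved it from their theory of local energy solutions in the half-space.
- Albritton and Barker [AB] proved a localized version near curved boundaries. That version is not reproved here.

All of these proofs construct a nonzero suitable weak solution as a limit of rescalings. All rely on partial regularity theory in the interior [CKN] and at the boundary, and on the Carleman theory of [ESS].

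### What is new

The theorem is known, and the contribution is the proof. We keep the strategy of [ESS, Se2]: rescale, then apply backward uniqueness to the vorticity. Each of its difficult ingredients is replaced.

| Task | Earlier proofs | This proof |
|---|---|---|
| Bound the flow far away, up to time $T$ | Pressure estimates, local energy inequality, $\varepsilon$-regularity | A continuity argument above a plane of small dissipation (Proposition 3) |
| Show that the limit is nonzero | Persistence of an interior or boundary singularity | Leray's lower bound at one regular time |
| Pass to the limit | Compactness of suitable weak solutions | Arzelà–Ascoli |
| Show that the limit is zero | Backward uniqueness (two Carleman inequalities), then unique continuation | One weighted estimate (Proposition 4), applied in a moving frame |

To my knowledge, Proposition 3, the proof of Proposition 4, and the way they are combined in Section 5 are new. The statement of Proposition 4 is a special case of the backward uniqueness theorem in [ESS].

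Several devices are borrowed. The truncated fundamental solution in Section 3 goes back to Oseen [Os]. Regular regions were located by pigeonholing in Tao [Ta] and in Lei–Ren [LR]. The weight in Section 4 is related to weights in [ESS] and [Ta], and large powers of $t$ are used in Carleman weights by Wu and Zhang [WZ]. The splitting in Section 5 is that of [Ca, BS2].

## 2. Classical preliminaries

The letter $C$ denotes an absolute constant unless a dependence is indicated. Let $P$ be the Helmholtz projection onto $L^2_\sigma(\Omega)$, and let $A=-P\Delta$ be the Stokes operator, with domain $D(A)=H^2\cap H_0^1\cap L^2_\sigma$.

A *strong solution* on an interval $I$ is a solution of (1) that is smooth in $\Omega\times I$ and lies in $C(I;D(A))\cap C^1(I;L^2_\sigma)$. In particular, it is continuous in time with values in $W_0^{1,4}\cap L^\infty$. By the classical local theory [He, So], $v$ is a strong solution on $(0,T)$.

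Apart from this and textbook analysis, we quote only the standard half-space semigroup estimates [Uk, BM]. For $f\in L^2\cap L^p$ and $t>0$,
$$
\|\nabla^je^{-tA}Pf\|_4\le C\,t^{-\frac j2-\frac32\left(\frac1p-\frac14\right)}\|f\|_p,\qquad j\in\{0,1\},\quad p\in\{2,4\}. \tag{2}
$$
We combine them with the Gagliardo–Nirenberg inequality
$$
\|f\|_\infty\le C\|f\|_4^{1/4}\|\nabla f\|_4^{3/4}. \tag{3}
$$

The next two lemmas are classical. We include their short proofs.

**Lemma 1** ([Le, Ka, Gi]). *There are absolute constants $c,c_*>0$ with the following properties. Let $u$ be a strong solution on $[s,T)$ with $\|u(s)\|_4\le\beta$. If $s<t<T$ and $t-s\le c\beta^{-8}$, then*
$$
\|u(t)\|_4+(t-s)^{1/2}\|\nabla u(t)\|_4+(t-s)^{3/8}\|u(t)\|_\infty\le C\beta .
$$
*Consequently, if $u$ blows up at $T$, then $\|u(s)\|_4\ge c_*(T-s)^{-1/8}$.*

*Proof.* Take $s=0$ and put
$$X(t)=\sup_{0\le\sigma\le t}\big(\|u(\sigma)\|_4+\sigma^{1/2}\|\nabla u(\sigma)\|_4\big).$$
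Then $X$ is continuous, $X(0)\le\beta$, and $\|(u\cdot\nabla u)(\sigma)\|_2\le\sigma^{-1/2}X(\sigma)^2$. Duhamel's formula and (2) give
$$X(t)\le C\beta+Ct^{1/8}X(t)^2 .$$
By continuity, $X(t)\le2C\beta$ for $t\le c\beta^{-8}$. The $L^\infty$ bound follows from (3). It excludes blow-up if $T-s\le c\beta^{-8}$, which gives the last assertion. ∎

**Lemma 2** ([Sr]). *If $u$ is a smooth solution of the Navier–Stokes equations in $B_r(x)\times(t-r^2,t]$ and $|u|\le\beta$ there, then $|\nabla^ju(x,t)|\le C(j,r,\beta)$ for every $j$.*

*Proof.* The vorticity $\omega=\operatorname{curl}u$ satisfies
$$
(\partial_t-\Delta)\omega=-\operatorname{curl}\operatorname{div}(u\otimes u),\qquad-\Delta u=\operatorname{curl}\omega .
$$
Suppose that $u$ is controlled in $L^2_tH^k_x$ on a cylinder, as it is for $k=0$. Then so is $u\otimes u$, because $\|u\otimes u\|_{H^k}\lesssim\|u\|_\infty\|u\|_{H^k}$. Hence $(\partial_t-\Delta)(\zeta\omega)$ is controlled in $L^2_tH^{k-2}_x$ for any cutoff $\zeta$ that vanishes near the parabolic boundary.

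The energy estimate for the heat equation then controls $\zeta\omega$ in $L^\infty_tH^{k-1}_x\cap L^2_tH^k_x$. Interior estimates for the Laplacian control $u$ in $L^\infty_tH^k_x\cap L^2_tH^{k+1}_x$ on a smaller cylinder with the same final time. Iterate and apply the Sobolev embedding. ∎

## 3. A plane of small dissipation is a barrier

**Proposition 3.** *There is an absolute constant $\varepsilon_0\in(0,1)$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, $E\ge1$, $h\ge0$ and $0\le t_0<1$, and put $L=4E/\varepsilon^2$. Let $u=U+w$ be a strong solution on $[t_0,1)$, where $w(t)\in H_0^1(\Omega)$ and*
$$
|U|\le\varepsilon,\qquad \sup_{t_0\le t<1}\|w(t)\|_2^2+\int_{t_0}^1\|\nabla w\|_2^2\,dt\le E .
$$
*If $|u(x,t_0)|\le\varepsilon$ for $x_3>h$, then*
$$|u(x,t)|\le1\qquad\text{for } x_3\ge h+3L,\quad t_0\le t<1 .$$

*Proof.* Extend $u$, $U$ and $w$ by zero to $\mathbb R^3$. Given $(x,t)$ with $t_0<t<1$, put
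$$
Q_r=B_r(x)\times\big(\max(t_0,t-r^2),\,t\big),\qquad m(r)=\iint_{Q_r}|u|^2 .
$$
Note that $|Q_r|\le Cr^3\min(1,r)^2$.

**Step 1: a pointwise inequality.** We claim that
$$
|u(x,t)|\le C\varepsilon+C\int_0^\infty\frac{m(r)}{r^5}\,dr\qquad\text{if }x_3>h+L. \tag{4}
$$

Let $\Gamma(z,\tau)$ be the heat kernel of $\mathbb R^3$. For $0<\tau\le1$ set
$$\Psi(z,\tau)=\int_\tau^\infty\Gamma(z,\sigma)\,d\sigma,\qquad \rho=\max(|z|,\sqrt\tau).$$
Then $\partial_\tau\Psi=\Delta\Psi=-\Gamma$. Integrating the bound $|\nabla^j\Gamma(z,\sigma)|\le C_j(|z|^2+\sigma)^{-(3+j)/2}$ gives $|\nabla^j\Psi|\le C_j\rho^{-1-j}$.

Choose $\chi\in C_c^\infty(B_L)$ with $0\le\chi\le1$, $\chi=1$ on $B_{L/2}$ and $|\nabla^j\chi|\le C_jL^{-j}$. For a unit vector $e$ define
$$
\Phi=\operatorname{curl}\operatorname{curl}(\chi\Psi e),\qquad Z=2\nabla\chi\cdot\nabla\Psi+\Psi\Delta\chi .
$$
Then $|\nabla^jZ|\le C_jL^{-3-j}$. Also $|\nabla\Phi|\le C\rho^{-4}$, since $\rho\le L$ on the support of $\chi$. Direct computation gives
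$$
\Phi=(\chi\Gamma-Z)e+\nabla\operatorname{div}(\chi\Psi e),\qquad(\Delta-\partial_\tau)\Phi=\operatorname{curl}\operatorname{curl}(Ze).
$$

Evaluate these kernels at $(z,\tau)=(y-x,t-s)$. As a function of $y$, the field $\Phi$ is divergence free and supported in $B_L(x)\subset\{y_3>h\}$. Test (1) with $\Phi$. The pressure drops out, and $u$ is orthogonal to the gradient term in $\Phi$. We obtain
$$
\frac d{ds}\int(u\cdot e)(\chi\Gamma-Z)\,dy=\int u\cdot\operatorname{curl}\operatorname{curl}(Ze)\,dy+\int u\otimes u:\nabla\Phi\,dy .
$$

Integrate over $t_0<s<t$. The integral $\int(u\cdot e)\chi\Gamma\,dy$ tends to $u(x,t)\cdot e$ as $s\uparrow t$, and it is at most $\varepsilon$ in modulus at $s=t_0$. The terms containing $Z$ are bounded by
$$
CL^{-3}\sup_s\|u(s)\|_{L^1(B_L(x))}\le C\big(\varepsilon+L^{-3/2}E^{1/2}\big)\le C\varepsilon .
$$
Finally, $\rho^{-4}=4\int_\rho^\infty r^{-5}dr$, so
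$$\int_{t_0}^t\!\int\rho^{-4}|u|^2\,dy\,ds=4\int_0^\infty m(r)\,r^{-5}\,dr .$$
This proves (4).

**Step 2: choice of the plane.** For $\xi\in\mathbb R$ let
$$\theta(\xi)=\int_{t_0}^1\!\int_{\mathbb R^2}|\partial_3w(y',\xi,s)|^2\,dy'\,ds .$$
Then $\int\theta\le E$. By the Hardy–Littlewood inequality on the line, the centred maximal function of $\theta$ exceeds $\varepsilon^2$ on a set of measure at most $3E/\varepsilon^2<L$. So there is $R\in[h+L,h+2L]$ with
$$
\int_{R-r}^{R+r}\theta(\xi)\,d\xi\le2\varepsilon^2r\qquad\text{for all }r>0. \tag{5}
$$

**Step 3: a continuity argument.** Define
$$
d(y)=\min\big(1,(y_3-R)_+\big),\qquad K(t)=\varepsilon+\sup_{t_0\le s\le t}\|d\,u(s)\|_\infty .
$$
The function $K$ is finite, continuous and nondecreasing on $[t_0,1)$, and $K(t_0)\le2\varepsilon$. Fix $(x,t)$ with $\delta:=x_3-R>0$, and write $K=K(t)$. We estimate $m(r)$ in two ranges.

*If $r\le\delta/2$,* then $d\ge d(x)/2$ on $B_r(x)$. Hence
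$$
m(r)\le CK^2d(x)^{-2}\,r^3\min(1,r)^2 .
$$

*If $r>\delta/2$,* let $(y,s)\in Q_r$. The segment from $y$ to $y+2re_3$ stays at heights between $R-5r$ and $R+5r$. At its upper end, $d\ge\min(1,r)$. Integrating $\partial_3w$ along the segment and using $|U|\le\varepsilon$ at both ends, we get
$$
|u(y,s)|\le\frac K{\min(1,r)}+2\varepsilon+\int_{R-5r}^{R+5r}|\partial_3w(y',\xi,s)|\,d\xi
$$
for almost every $(y,s)\in Q_r$. Square, apply Cauchy–Schwarz in $\xi$, and integrate over $Q_r$. Since $y_3$ ranges over an interval of length $2r$, (5) gives
$$
m(r)\le CK^2r^3+Cr^2\int_{R-5r}^{R+5r}\theta\,d\xi\le CK^2r^3 .
$$

Combining the two ranges,
$$
\int_0^\infty\frac{m(r)}{r^5}\,dr\le\frac{CK^2}{d(x)^2}\int_0^{\delta/2}\min(1,r^{-2})\,dr+CK^2\int_{\delta/2}^\infty\frac{dr}{r^2}\le\frac{CK^2}{d(x)} .
$$
Insert this in (4), multiply by $d(x)\le1$, and take the supremum. We obtain
$$
K(t)\le C_0\big(\varepsilon+K(t)^2\big)
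$$
with an absolute constant $C_0\ge2$.

Take $\varepsilon_0<1/(4C_0^2)$. Then $K(t)$ can never equal $2C_0\varepsilon$. It starts below this value, so $K(t)<2C_0\varepsilon<1$ for all $t<1$. Since $d(x)=1$ for $x_3\ge h+3L$, the proposition follows. ∎

## 4. Backward uniqueness from one weighted estimate

**Proposition 4.** *Let $f:\mathbb R^3_+\times[t_0,1]\to\mathbb R^3$ be such that $f$, $\nabla f$ and $\nabla^2f$ are bounded and Lipschitz in $(x,t)$. Suppose that*
$$
|\partial_tf-\Delta f|\le N(|f|+|\nabla f|)\quad\text{a.e.} \tag{6}
$$
*and that $f(\cdot,1)=0$. Then $f\equiv0$.*

No boundary condition is imposed on $f$.

*Proof.* By translation and parabolic scaling, assume $t_0=0$. Multiplication by $\exp(-\sqrt{1+|x|^2})$ preserves (6), with a larger $N$. So we may also assume that $f$ and all its derivatives used below decay exponentially in $x$.

Fix $\delta>0$. Let $F=\zeta(x_3)f$, where $\zeta$ is a smooth cutoff equal to $0$ for $x_3\le\delta/2$ and to $1$ for $x_3\ge\delta$. Then
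$$
|\partial_tF-\Delta F|\le N(|F|+|\nabla F|)+G, \tag{7}
$$
where $G\in L^2(\mathbb R^3_+\times(0,1))$ vanishes for $x_3>\delta$.

**The weight.** A prime denotes $\partial_3$. Let $\lambda\ge1$, and let $k\ge2$ be an integer to be chosen depending only on $N$. Put
$$
\phi=\lambda^2t^k\big(1-e^{-x_3/\lambda}\big)+e^{kt}.
$$
The first term is a bounded substitute for $\lambda t^kx_3$. Define
$$
V=\phi_t+\phi'^2=k\lambda^2t^{k-1}\big(1-e^{-x_3/\lambda}\big)+ke^{kt}+\lambda^2t^{2k}e^{-2x_3/\lambda}.
$$
For $x_3\ge0$ and $0\le t\le1$ we have
$$
|\phi''|\le1,\qquad V\ge1+\phi'^2,\qquad V_t\ge(k-1)V,\qquad(V\phi')'\ge-3V. \tag{8}
$$
The first three inequalities are immediate from the formulas. The last follows from $(V\phi')'=\phi'\phi_t'+(2\phi'^2+V)\phi''$ and $\phi'\phi_t'\ge0$.

**The estimate.** Let $g=e^\phi F$. Then
$$
e^\phi(\partial_t-\Delta)F=Sg+Yg+\phi''g,\qquad Sg=-\Delta g-Vg,\qquad Yg=g_t+2\phi'g' .
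$$
Norms and inner products below are those of $L^2(\mathbb R^3_+)$ at a fixed time. Set $W=\int V|g|^2dx$, so that $\|g\|^2+\|\phi'g\|^2\le W$.

For fixed $\lambda$, the weight and its derivatives are bounded, and $g$ vanishes near $x_3=0$. We may therefore integrate by parts, which gives
$$
\begin{aligned}
2(Sg,g_t)&=\frac d{dt}(Sg,g)+\int V_t|g|^2,\\
2(Sg,2\phi'g')&=\int\phi''\big(4|g'|^2-2|\nabla g|^2\big)+2\int(V\phi')'|g|^2 .
\end{aligned}
$$
Since $\|Sg+Yg\|^2\ge\|Sg\|^2+2(Sg,Yg)$, these identities and (8) yield
$$
\|Sg+Yg\|^2\ge\|Sg\|^2+\frac d{dt}(Sg,g)-2\|\nabla g\|^2+(k-7)W .
$$
On the other hand, (7) gives
$$|Sg+Yg|\le(N+1)|g|+N|\nabla g|+N|\phi'g|+e^\phi G .$$
Hence, with $C_1$ depending only on $N$,
$$
\|Sg\|^2+\frac d{dt}(Sg,g)+(k-7)W\le C_1\big(\|\nabla g\|^2+W\big)+2\|e^\phi G\|^2 .
$$

Now $\|\nabla g\|^2=(Sg,g)+W\le\|Sg\|\,W^{1/2}+W$. Therefore
$$C_1\big(\|\nabla g\|^2+W\big)\le\|Sg\|^2+(C_1^2+2C_1)W .$$
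Fix $k\ge8+C_1^2+2C_1$. Then
$$
\frac d{dt}(Sg,g)+W\le2\|e^\phi G\|^2. \tag{9}
$$

**Conclusion.** Integrate (9) over $0<t<1$. At $t=1$ we have $g=0$. At $t=0$ we have $\phi=1$, so $(Sg,g)\le e^2\|\nabla F(0)\|^2$. On the support of $G$ we have $\phi\le\lambda\delta+e^k$. It follows that
$$
\sup_{\lambda\ge1}\int_0^1\!\!\int e^{2(\phi-\lambda\delta)}|F|^2\,dx\,dt<\infty .
$$
As $\lambda\to\infty$, $\phi/\lambda\to t^kx_3$ pointwise. By Fatou's lemma, $F=0$ wherever $t^kx_3>\delta$, and there $F=f$. Since $k$ does not depend on $\delta$, we can let $\delta\to0$. Thus $f=0$ for $t>0$, and by continuity also for $t=0$. ∎

## 5. Proof of the theorem

Suppose that the theorem fails. Then there are times $T_n\uparrow T$ with $\|v(T_n)\|_3\le M$. We pass to subsequences without relabelling. In particular, we may assume that $v(T_n)\rightharpoonup v_*$ weakly in $L^3(\Omega)$. Put
$$
\mu_n=\sqrt{(T-T_n)/2},\qquad u_n(x,t)=\mu_nv\big(\mu_nx,\;T+\mu_n^2(t-1)\big).
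$$
Each $u_n$ is a strong solution on $[-1,1)$ that blows up at time $1$, and $\|u_n(-1)\|_3\le M$. Fix $\varepsilon=\min(\varepsilon_0,c_*/4)$.

### Step 1: splitting

Let $a_n=u_n(-1)$ and $a_n^\flat=a_n\mathbf 1_{\{|a_n|\le\kappa\}}$. Then
$$\|a_n^\flat\|_4^4\le\kappa M^3,\qquad \|a_n-a_n^\flat\|_2^2\le M^3/\kappa .$$
Set $U_n(t)=e^{-(t+1)A}Pa_n^\flat$ and $w_n=u_n-U_n$. By (2) and (3), we can fix $\kappa>0$, independent of $n$, so that
$$
\|U_n(t)\|_4\le\varepsilon,\qquad\|U_n(t)\|_\infty\le\varepsilon(t+1)^{-3/8}. \tag{10}
$$

The remainder solves $\partial_tw_n+Aw_n=-P(u_n\cdot\nabla u_n)$ with $w_n(-1)=P(a_n-a_n^\flat)$. Since $a_n^\flat\in L^2$, we may test this equation with $w_n$:
$$
\frac12\frac d{dt}\|w_n\|_2^2+\|\nabla w_n\|_2^2=\int(u_n\cdot\nabla w_n)\cdot U_n\le\|\nabla w_n\|_2\big(\|U_n\|_\infty\|w_n\|_2+\|U_n\|_4^2\big).
$$
The function $(t+1)^{-3/4}$ is integrable on $(-1,1)$. So Young's and Gronwall's inequalities give a constant $E\ge1$, independent of $n$, with
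$$
\sup_{-1\le t<1}\|w_n(t)\|_2^2+\int_{-1}^1\|\nabla w_n\|_2^2\,dt\le E. \tag{11}
$$
Let $L=4E/\varepsilon^2$, as in Proposition 3.

### Step 2: a regular time

By (11) and Fatou's lemma, there is $s\in(0,1)$ such that, along a subsequence, $w_n(s)$ is bounded in $H^1$. Then $u_n(s)$ is bounded in $L^4$. By Lemma 1, there are an interval $[t_0-\tau,t_0+\tau]\subset(s,1)$ and a constant $\beta\ge1$, both independent of $n$, such that
$$
\|u_n(t)\|_{W^{1,4}}+\|u_n(t)\|_\infty\le\beta\qquad\text{for }|t-t_0|\le\tau. \tag{12}
$$

We also have a lower bound at time $t_0$. Since $|u_n|\le2\max(|U_n|,|w_n|)$, pointwise
$$|u_n|^4\le16|U_n|^4+4|u_n|^2|w_n|^2 .$$
Because $u_n$ blows up at time $1$, Lemma 1 with (10) and (11) gives
$$
c_*^4\le\|u_n(t_0)\|_4^4\le16\varepsilon^4+4E\|u_n(t_0)\|_\infty^2 .
$$
As $\varepsilon\le c_*/4$, there is $\eta\in(0,\varepsilon]$ such that $\|u_n(t_0)\|_\infty>\eta$ for all $n$.

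### Step 3: centring at a highest point

The field $u_n(t_0)$ is continuous and vanishes on $\partial\Omega$ and at infinity. So the set $\{x:|u_n(x,t_0)|\ge\eta\}$ is a nonempty compact subset of $\Omega$. Let $z_n$ be a point of this set with the largest third coordinate, and call that coordinate $h_n$.

Above height $h_n$ we have $|u_n(\cdot,t_0)|\le\varepsilon$. By (10) and (11), Proposition 3 applies. In terms of $\tilde u_n(x,t)=u_n(x+z_n,t)$, it says that
$$
|\tilde u_n(x,t)|\le1\qquad\text{for }x_3\ge3L,\quad t_0\le t<1. \tag{13}
$$

Extend $\tilde u_n$ by zero to $\{x_3\le-h_n\}$. By (12) and the no-slip condition, the fields $\tilde u_n(t_0)$ are divergence free and bounded in $W^{1,4}(\mathbb R^3)$. Along a subsequence, $h_n\to h\in[0,\infty]$, and $\tilde u_n(t_0)$ converges weakly in $W^{1,4}(\mathbb R^3)$ and locally uniformly to a field $b$. This field satisfies
$$
b\in W^{1,4}(\mathbb R^3),\qquad\operatorname{div}b=0,\qquad|b(0)|\ge\eta,\qquad b=0\ \text{ in }\{x_3<-h\}.
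$$

We will show that
$$
\operatorname{curl}b=0\quad\text{in }\{x_3>\ell\},\qquad\text{for every real }\ell>-h. \tag{14}
$$
This will finish the proof. Indeed, (14) gives $\operatorname{curl}b=0$ almost everywhere in $\mathbb R^3$. Then $b$ is harmonic and belongs to $L^4(\mathbb R^3)$, so $b=0$. This contradicts $|b(0)|\ge\eta$.

### Step 4: the vorticity in a moving frame

Fix $\ell>-h$. Choose a smooth function $\gamma:[t_0,1]\to[\ell,\infty)$ with $\gamma(t_0)=\ell$ that equals a constant $\gamma_1\ge3L+1$ on $[t_0+\tau,1]$. Fix $r$ with $0<r<\min(1,\sqrt\tau,\ell+h)$, and take $n$ so large that $\ell-r>-h_n$.

Suppose that $t_0\le t<1$ and $x_3>\gamma(t)$. Then $\tilde u_n$ is a smooth solution bounded by $\beta$ in $B_r(x)\times(t-r^2,t]$. This follows from (12) if $t\le t_0+\tau$, and from (13) otherwise. By Lemma 2, each spatial derivative of $\tilde u_n$ is bounded on the set of all such $(x,t)$, uniformly in $n$.

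On $\mathbb R^3_+\times[t_0,1)$ define
$$
f_n(x,t)=(\operatorname{curl}\tilde u_n)\big(x+\gamma(t)e_3,\,t\big).
$$
The vorticity equation becomes
$$
\partial_tf_n-\Delta f_n=(\dot\gamma e_3-\tilde u_n)\cdot\nabla f_n+f_n\cdot\nabla\tilde u_n ,
$$
where $\tilde u_n$ and $\nabla\tilde u_n$ are evaluated at $(x+\gamma(t)e_3,t)$. Hence $f_n$ satisfies (6) with $N$ independent of $n$. Differentiating the equation in $x$ shows that each $\nabla^jf_n$ is bounded and Lipschitz in $(x,t)$, uniformly in $n$. In particular, these functions extend continuously to $t=1$.

By Arzelà–Ascoli, a subsequence of $f_n$ converges with all spatial derivatives, locally uniformly on $\mathbb R^3_+\times[t_0,1]$. The limit $f$ has the regularity required in Proposition 4. It satisfies (6), because we can pass to the limit in the integrated form
$$
\Big|f_n(x,t_2)-f_n(x,t_1)-\int_{t_1}^{t_2}\Delta f_n\,dt\Big|\le N\int_{t_1}^{t_2}\big(|f_n|+|\nabla f_n|\big)\,dt .
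$$

### Step 5: the final time

Let $\psi\in C_c^\infty(\mathbb R^3_+;\mathbb R^3)$ and $y_n=\mu_n(z_n+\gamma_1e_3)$. For $t_0+\tau\le t<1$,
$$
\int f_n(x,t)\cdot\psi\,dx=\int\mu_nv\big(y_n+\mu_nx,\;T+\mu_n^2(t-1)\big)\cdot\operatorname{curl}\psi\,dx .
$$
Keep $n$ fixed, and let $t\uparrow1$ along the times for which $T+\mu_n^2(t-1)=T_m$, $m\to\infty$. Since $v(T_m)\rightharpoonup v_*$, we obtain
$$
\begin{aligned}
\Big|\int f_n(x,1)\cdot\psi\,dx\Big|&=\Big|\int\mu_nv_*(y_n+\mu_nx)\cdot\operatorname{curl}\psi\,dx\Big|\\
&\le\|v_*\|_{L^3(y_n+\mu_n\operatorname{supp}\psi)}\,\|\operatorname{curl}\psi\|_{3/2}.
\end{aligned}
$$
The measure of $y_n+\mu_n\operatorname{supp}\psi$ tends to zero and $v_*\in L^3$, so the right side tends to zero as $n\to\infty$. Thus $f(\cdot,1)=0$.

Proposition 4 now gives $f\equiv0$. Since $f(x,t_0)=(\operatorname{curl}b)(x+\ell e_3)$, this proves (14), and with it the theorem. ∎

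## 6. Two remarks

**Lorentz spaces.** The same proof gives the extension in [BS2] to $L^{3,q}$, $3\le q<\infty$. The critical norm was used only in Steps 1 and 5. In Step 1, a bound $\|a_n\|_{L^{3,\infty}}\le M$ already gives $\|a_n^\flat\|_4^4\le4\kappa M^3$ and $\|a_n-a_n^\flat\|_2^2\le3M^3/\kappa$. The choice of $v_*$ and Step 5 use only Hölder's inequality, reflexivity, and the scale invariance and absolute continuity of the norm. All of these hold in $L^{3,q}$.

**The whole space.** The proof also applies to $\Omega=\mathbb R^3$ and gives Seregin's theorem [Se2]. In that case Proposition 3 holds for every $h\in\mathbb R$, no extension by zero is needed, and Steps 4 and 5 prove (14) for every real $\ell$.
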